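\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dig}{\operatorname{dig}}
\newcommand{\sA}{\mathsf{A}}\newcommand{\sB}{\mathsf{B}}\newcommand{\sC}{\mathsf{C}}
\newcommand{\sa}{\mathsf{a}}\newcommand{\sm}{\mathsf{m}}\newcommand{\sz}{\mathsf{z}}
\newcommand{\sv}{\mathsf{v}}\newcommand{\sw}{\mathsf{w}}

\begin{document}

\title[Consistent digital segments in dimension three]
{Consistent digital segments in dimension three\\ with polylogarithmic error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word on $d$ letters can be read as a monotone path in the grid $\Z^d$, hence as an approximation of the straight segment with the same endpoints. A consistent system of digital segments chooses one such path for each pair of grid points, so that subpaths of chosen paths are chosen and every chosen path can be prolonged. In the plane, the least possible error on segments of length $N$ is of order $\log N$. For $d\geq 3$, the systems in the literature have error of order $N$.

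We construct a consistent system in $\Z^3$ with error $O(\log^9 N)$. Together with a lower bound of Chiu, Korman, Suderland and Tokuyama, this determines the optimal error in dimension three up to the exponent of the logarithm. The construction rests on an interpolation theorem for total orders of small discrepancy.
\end{abstract}

\maketitle

\section{Introduction}

A word on $d$ letters describes a monotone path in $\Z^d$, each letter standing for a unit step along one axis. The words with given endpoints form a multinomial lattice \cite{BB}. Gouveia and Santocanale \cite{GS} embedded these lattices into a lattice of continuous paths, the continuous weak order. One of their aims was to understand how a straight segment should be approximated by a word. In the plane, the adjoints of their embeddings send the diagonal to Christoffel words. For $d\geq3$ they found this recipe unsatisfactory and left the question of approximation open \cite{GSconf}.

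Digital geometry has a precise form of this question, in which all segments are approximated at once and the approximations must fit together as straight segments do. A \emph{consistent system of digital segments} in $\Z^d$ assigns to any two points $p,q$ a set $\dig(p,q)\subseteq\Z^d$ such that:
\begin{enumerate}
\item[(S1)] $\dig(p,q)$ is a path from $p$ to $q$ made of unit steps along the axes;
\item[(S2)] $\dig(p,q)=\dig(q,p)$;
\item[(S3)] if $r\in\dig(p,q)$, then $\dig(p,r)\subseteq\dig(p,q)$;
\item[(S4)] $\dig(p,q)\subsetneq\dig(p,r)$ for some $r$;
\item[(S5)] if $p_i=q_i$, then the $i$-th coordinate is constant on $\dig(p,q)$.
\end{enumerate}
Its \emph{error} at length $N$ is the supremum, over $\|p-q\|_1\leq N$, of the Hausdorff distance between $\dig(p,q)$ and the straight segment from $p$ to $q$.

The notion goes back to Luby \cite{Luby} and to Chun, Korman, N\"ollenburg and Tokuyama \cite{CKNT}. In the plane the optimal error is $\Theta(\log N)$; see these papers and that of Christ, P\'alv\"olgyi and Stojakovi\'c \cite{CPS}. In higher dimension, error $O(\log N)$ can be achieved for the segments issuing from one fixed point \cite{CKNT}, and there are many consistent systems for the segments of positive slope \cite{CPS}. Chiu and Korman \cite{CK} showed that the natural extension of the planar method to all slopes works only for $2$-periodic orders, which give linear error. They asked for the optimal error when $d\geq3$, and recorded that even $o(N)$ was unknown. Chiu, Korman, Suderland and Tokuyama \cite{CKST} proved the lower bound $\Omega(\log^{1/(d-1)}N)$. Our main result is the following.

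\begin{theorem*}
There is a consistent system of digital segments in $\Z^3$ whose error is $O(\log^9N)$.
\end{theorem*}

The optimal error in dimension three therefore lies between $\log^{1/2}N$ and $\log^9N$, up to constants. We have not tried to lower the exponent. The proof uses compactness and does not provide an algorithm, and we leave the case $d\geq4$ open.

\medskip

Let us describe the order-theoretic result behind the theorem. In the planar method of \cite{Luby,CPS}, a total order on the antidiagonals decides at which steps a path uses its second letter. In space, every coordinate quadrant is shared by two octants, and these number the antidiagonals of parallel planes in two different ways. We arrange matters so that the disagreement is confined to one region of each octant. There we pass gradually from one numbering to the other by means of the following statement, made precise in Theorem~\ref{thm:interp}.

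\begin{theorem*}
Consider the planar paths with steps $(1,0)$ and $(1,1)$ produced by the van der Corput order. The points $(j,y)$ of each path can be totally ordered, compatibly with subpaths and with polylogarithmic discrepancy, in such a way that horizontal paths carry a prescribed order of van der Corput type on $j-y$, while diagonal paths carry an order that depends only on $j$.
\end{theorem*}

Two points of a common path may be inverted only when a change of slope separates them. We therefore invert points while they are tied, and we show that all the necessary inversions fit into the available changes of slope.

The selection of letters by a total order is taken from \cite{Luby,CPS}. Our first step, which sorts letters by parity, is close to the $2$-periodic systems and the axis orders of \cite{CK}. The estimates for van der Corput and rotation sequences are classical \cite{KN}, and we include their short proofs. From \cite{GS,GSconf} we take the motivating question and no theorem.

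\medskip

Section~\ref{sec:facts} collects facts on total orders. Section~\ref{sec:films} states the interpolation theorem and gives a general way of producing compatible orders. Section~\ref{sec:walk} introduces an auxiliary walk on the integers. Sections~\ref{sec:film} and~\ref{sec:even} prove the interpolation theorem, and Section~\ref{sec:paths} deduces the main theorem.

\section{Elementary facts on total orders}\label{sec:facts}

We write $\lg N:=\log_2(N+2)$, and $\{x\}$ for the fractional part of $x$. All preorders are total. Two elements are \emph{tied} if each is below the other. A preorder \emph{refines} another one if it keeps all of its strict inequalities.

\begin{lemma}\label{lem:amalgam}
Let $A,A'$ be finite sets with total orders that agree on $A\cap A'$ and refine a given preorder on $A\cup A'$. Then some total order on $A\cup A'$ extends both and refines that preorder.
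\end{lemma}

\begin{proof}
Treat each class of ties separately. The common elements cut the two chains into corresponding intervals. In each interval, put the elements of $A$ before those of $A'$.
\end{proof}

A subset $X$ of a finite sequence is \emph{$\Delta$-even with density $\rho$} if
$\bigl||X\cap I|-\rho|I|\bigr|\leq\Delta$
for every set $I$ of consecutive entries. A total order on the entries is \emph{$\Delta$-even} if each of its initial segments is $\Delta$-even with some density.

Let $d_0(i),d_1(i),\ldots$ be the $2$-adic digits of $i\in\Z$. The \emph{van der Corput order} compares these sequences lexicographically. The map $\phi(i):=\sum_m d_m(i)2^{-m-1}$ is monotone for this order.

\begin{definition}
Let $b\geq1$. Cut $\Z$ into \emph{blocks} of $b$ consecutive integers, numbered consecutively. A \emph{class of depth $m$} is the union of the blocks whose numbers lie in a given residue class modulo $2^m$. A total order on $\Z$ is \emph{$b$-layered} if, for some such cutting, every class is convex in the order. It is \emph{layered} if it is $b$-layered for some $b$.
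\end{definition}

The blocks of a layered order are convex, being intersections of classes. The van der Corput order is $1$-layered. Being $b$-layered is preserved by translating $\Z$, reflecting $\Z$, and reversing the order.

\begin{lemma}\label{lem:layered}
For each initial segment $X$ of a $b$-layered order there is $\rho$ such that $|X\cap I|=\rho|I|+O(b\lg|I|)$ for every finite interval $I$ of $\Z$.
\end{lemma}

\begin{proof}
At each depth, at most one class meets both $X$ and its complement. Hence $X$ is a disjoint union of at most one class of each depth and a subset of one block. Let $\rho$ be the sum of the densities of these classes, and let $m$ be least with $2^m\geq|I|$. Each class of depth at most $m$ contributes an error $O(b)$. The rest of $X$ lies in a single class of depth $m$ and contributes $O(b)$ altogether.
\end{proof}

We let $V_b$ be the order on $\Z$ that compares integers $n$ first by their remainders in $\{0,\ldots,b-1\}$, and then by the van der Corput order of $\lfloor n/b\rfloor$. Thus $V_1$ is the van der Corput order, and the conclusion of Lemma~\ref{lem:layered} also holds for $V_b$. In $V_b$ the integer $0$ comes first, the odd multiples of $2^{m+1}b$ precede the odd multiples of $2^mb$, and the non-multiples of $b$ come last.

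\begin{lemma}\label{lem:reserve}
Let $c=2^mb$, let $T$ be a complete chain, and let $\Sigma\subseteq T$. Suppose that positive integers $D(t)$, $t\in\Sigma$, satisfy $\sum_{t\in\Sigma}8c/D(t)\leq1$. Then there is a $V_b$-monotone map $f$ from the odd multiples of $c$ to $T$ such that, for each $t\in\Sigma$, any $D(t)$ consecutive integers include some $n$ with $f(n)=t$.
\end{lemma}

\begin{proof}
Choose disjoint open intervals $J_t\subseteq[0,1]$ of lengths $8c/D(t)$, arranged in the order of $\Sigma$. For $n=(2i+1)c$, put
\[
f(n):=\inf\{t\in\Sigma\mid\phi(i)\leq\sup J_t\}.
\]
This map is monotone, and $f(n)=t$ when $\phi(i)\in J_t$. The interval $J_t$ contains a closed dyadic interval of length $2^{-r}\geq2c/D(t)$. So $\phi(i)\in J_t$ for all $i$ in some residue class modulo $2^r$. The corresponding integers $n$ have period $2^{r+1}c\leq D(t)$.
\end{proof}

\begin{lemma}\label{lem:rotation}
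There is $\alpha\in\R$ such that, for all $m\geq0$, $N\geq1$, $x\in\R$ and every arc $A$ of $\R/\Z$,
\[
\bigl|\{0\leq i<N\mid x+i2^m\alpha\in A\}\bigr|=N|A|+O\bigl((m+1)^2\lg^3N\bigr).
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the distance to the nearest integer. For small $c>0$, the set of $\alpha\in[0,1]$ such that
\[
\|q2^m\alpha\|\geq\frac{c}{(m+1)^2\,q\lg^2q}\qquad(m\geq0,\ q\geq1)
\]
has positive measure, by summing the measures of the excluded sets. Fix such an $\alpha$. By Dirichlet's theorem there is a reduced fraction $a/q$ with $q\leq N$ and $|2^m\alpha-a/q|\leq1/(qN)$. It follows that $N/q=O((m+1)^2\lg^2N)$. Any $q$ consecutive terms of the sequence lie within $1/q$ of the vertices of a regular $q$-gon, so $q|A|+O(1)$ of them are in $A$. After removing $\lfloor N/q\rfloor$ such runs, at most $N/2$ terms remain, and we repeat the argument.
\end{proof}

This number $\alpha$ is fixed from now on.

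\section{Coherent orders from films}\label{sec:films}

Fix $b\geq1$. A \emph{site} is a pair $(j,y)\in\Z^2$, with \emph{column} $j$ and \emph{row} $y$. The \emph{gap} $n$ lies between the columns $n-1$ and $n$. The \emph{distance} between two sites is the number of gaps between their columns.

A \emph{track} is a finite sequence of sites $(j,y_j)$, $j_0\leq j\leq j_1$, with the following properties. Each difference $y_n-y_{n-1}$ is $0$ or $1$, and the gaps where it is $1$, called the \emph{rises}, form an initial segment of the restriction of $V_b$ to $\{j_0+1,\ldots,j_1\}$. A track is \emph{flat} if it has no rise, and \emph{steep} if all its gaps are rises. Consecutive sites of a track form a track, called a \emph{subtrack}. A \emph{coherent family} assigns to each track a total order on its sites, compatibly with restriction to subtracks.

\begin{theorem}\label{thm:interp}
For every $b$-layered order $L$ there are a layered order $R$ and a coherent family such that:
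\begin{enumerate}
\item[(i)] the sites $(j,y)$ of a flat track are ordered as $L$ orders the integers $j-y$;
\item[(ii)] the sites $(j,y)$ of a steep track are ordered as $R$ orders the integers $j$;
\item[(iii)] the order on a track with $N$ sites is $C\lg^9N$-even, where $C$ depends only on $b$.
\end{enumerate}
\end{theorem}

The family will come from a preorder on all sites that evolves in time.

\begin{definition}
A \emph{film} consists of a chain $T$ of \emph{instants}, with least element $0$ and greatest element $\infty$, and, for each $t\in T$, a preorder $\leq_t$ on the sites together with a refinement $\leq_t^+$ of it. We say that $t$ \emph{splits} two sites if they are tied for $\leq_t$ and not for $\leq_t^+$. We require that $0$ splits no pair, and that:
\begin{enumerate}
\item[(F1)] if $t<t'$, $p\leq_tq$ and $q<_{t'}p$, then some instant $s$ with $t\leq s<t'$ splits $p,q$ and satisfies $q<_s^+p$.
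\end{enumerate}
A \emph{timing} of the film is a $V_b$-monotone map $f$ from the gaps to $T$ that takes the value $\infty$ and satisfies:
\begin{enumerate}
\item[(F2)] if $t$ splits two sites in distinct columns, then $f(n)=t$ for some gap $n$ between them.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:realize}
Consider a film with a timing $f$, and on each row a total order refining $\leq_0$. There is a coherent family such that:
\begin{enumerate}
\item[(a)] flat tracks carry the given orders;
\item[(b)] the order on each track refines $\leq_t$, for some instant $t$ such that $f(n)\leq t$ for all rises $n$ of the track;
\item[(c)] the order on a steep track refines $\leq_\infty^+$;
\item[(d)] the two sites of a steep track whose only gap is $n$ are ordered by $\leq^+_{f(n)}$, the left site coming first in case of a tie.
\end{enumerate}
\end{proposition}

\begin{proof}
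Each track has finitely many orders, and each requirement involves one track, or one track and a subtrack. By compactness, it is enough to order the tracks within a finite interval of columns. We may assume that this interval contains a gap of instant $\infty$. List its gaps as $n_1,\ldots,n_M$ in the order $V_b$, and put $t_r:=f(n_r)$ and $t_0:=0$.

An \emph{$r$-line} is a track covering the whole interval whose rises are $n_1,\ldots,n_r$. Every track in the interval is a subtrack of a line. For $r\geq1$, the gap $n_r$ cuts an $r$-line into a left part $A$ and a right part $A'$, each of which is a subtrack of an $(r-1)$-line. We order the $r$-lines by induction, extending the orders of $A$ and $A'$. Say that an ordered line satisfies $(*)_{t,r}$ if
\begin{quote}
its order refines $\leq_t$, and it refines $\leq_t^+$ on every subtrack that contains no gap $n_{r'}$ with $r'>r$ and $t_{r'}=t$.
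\end{quote}
We maintain $(*)_{t_r,r}$ for the $r$-lines. The given orders do this for $r=0$.

Let $r\geq1$ and $t:=t_r$. We first claim that the $(r-1)$-lines satisfy $(*)_{t,r-1}$. This is the induction hypothesis if $t_{r-1}=t$, so let $t_{r-1}<t$. Suppose that $p$ precedes $q$ on an $(r-1)$-line while $q<_tp$. By (F1), some $s$ with $t_{r-1}\leq s<t$ splits $p,q$ with $q<_s^+p$. By (F2), $s$ is the instant of a gap of the interval, so $s=t_{r-1}$. No later gap has this instant. Hence the order of the whole line refines $\leq_s^+$, a contradiction. The second half of $(*)_{t,r-1}$ follows from (F2), since $\leq_t$ and $\leq_t^+$ agree on a subtrack without gaps of instant $t$.

Now take an $r$-line. Let $K$ be its largest subtrack that contains the gap $n_r$ and no gap $n_{r'}$ with $r'>r$ and $t_{r'}=t$. By the claim, the orders of $K\cap A$ and $K\cap A'$ refine $\leq_t^+$. Merge them according to $\leq_t^+$, putting sites of $A$ before sites of $A'$ in case of a tie. Apply Lemma~\ref{lem:amalgam} to $A$ and $K$, and then to $A\cup K$ and $A'$, with the preorder $\leq_t$. The resulting order satisfies $(*)_{t,r}$, because each subtrack mentioned in that condition lies in $A$, in $A'$, or in $K$.

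If two sites lie on a common $r$-line and on a common $r'$-line, with $r<r'$, then none of $n_{r+1},\ldots,n_{r'}$ is between them. Their relative order is thus the same on both lines, and we obtain a coherent family. Properties (a), (b) and (c) follow by viewing a track as a subtrack of a $0$-line, an $r$-line and an $M$-line, respectively. Property (d) holds by the choice of the order on $K$.
\end{proof}

\section{A folded walk}\label{sec:walk}

Let $S\geq320$ be an odd integer. It will be fixed, independently of $b$, after Lemma~\ref{lem:cost}. For $k\geq0$ put
\[
\mu(k):=\lfloor\log_2(k+1)\rfloor,\qquad P_k:=16^kb,\qquad Z_k:=64\,S\,5^{\mu(k)}P_k.
\]
Then $Z_k/Z_{k-1}$ is $16$ or $80$, and
\begin{equation}\label{eq:mu}
5^{\mu(k)}\leq(k+1)^{7/3},\qquad\sum_{k\geq0}(k+1)\,5^{-\mu(k)}<\infty.
\end{equation}

A \emph{$k$-span} is an interval $[iZ_k,(i+1)Z_k]$. We define $H:Z_0\Z\to\Z$ so that its values at the ends of every $k$-span are $16^kh$ and $16^k(h+1)$, in some order, for some integer $h$. We call $h$ the \emph{height} of the span, and we call the span \emph{upward} or \emph{downward} according to that order.

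Set $H(0):=0$ and $H(\pm Z_k):=\pm16^k$. Once $H$ is known at the ends of a $k$-span, extend it to the multiples of $Z_{k-1}$ in that span, moving by $16^{k-1}$ at a time. If $Z_k/Z_{k-1}=16$, it goes straight from the first end value to the second. If $Z_k/Z_{k-1}=80$, it goes forth, back, forth, back and forth between them. These prescriptions are compatible and define $H$ everywhere. Induction on the level gives:
\begin{enumerate}
\item[(W1)] On a $k$-span of height $h$, we have $0\leq H-16^kh\leq16^k$. The function $H-16^kh$, read from the start of the span, depends only on $k$ and on the direction. Its two versions are mirror images.
\item[(W2)] For $K\geq k$, the heights of the $k$-spans within a $K$-span are $16^{K-k}$ consecutive integers. Each occurs $5^{\mu(K)-\mu(k)}$ times, and each occurs equally often as the height of an upward span.
\end{enumerate}

\begin{lemma}\label{lem:equi}
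For $\epsilon\in\{0,1\}$, let $F_\epsilon^+,F_\epsilon^-:\R/\Z\to\Z$ be sums of at most $M$ indicator functions of arcs, with $\int F_\epsilon^+=\int F_\epsilon^-=:I_\epsilon$. Give a $k$-span of height $h\equiv\epsilon\pmod2$ the weight $F_\epsilon^\pm(16^kh\alpha)$, the sign being its direction. Then the total weight of $N$ consecutive $k$-spans is
\[
\tfrac12N(I_0+I_1)+O\bigl(M\,5^{-\mu(k)}(k+\lg N)^{25/3}\bigr).
\]
\end{lemma}

\begin{proof}
Decompose the union of the spans into $K$-spans, with $k\leq K\leq k+\lg N$, using at most $160$ for each $K$. A $k$-span contributes an error of at most $M$. In a $K$-span with $K>k$, the heights of each parity form a progression of difference $2$ and length $16^{K-k}/2$. By (W2) and Lemma~\ref{lem:rotation}, this span contributes an error
\[
O\bigl(M\,5^{\mu(K)-\mu(k)}(k+1)^2\lg^3N\bigr).
\]
Sum over $K$ and use \eqref{eq:mu}.
\end{proof}

The \emph{$k$-zone} with \emph{index} $i$ and \emph{centre} $iZ_k$ is the set of columns $j$ such that $-Z_k/2\leq j-iZ_k<Z_k/2$. The gaps between consecutive $k$-zones, namely the odd multiples of $Z_k/2$, are the \emph{$k$-walls}. For a column $j$ in this zone, put
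\[
e_k(j):=i\bmod2,\qquad r_k(j):=\{\alpha H(iZ_k)\},\qquad w_k(j):=e_k(j)+r_k(j)\in[0,2).
\]
Observe that $e_k(j)$ is also the parity of $H(iZ_k)/16^k$. For $k\geq1$, the $(k-1)$-walls are odd multiples of $2P_k$, while the $k$-walls are multiples of both $32P_k$ and $Z_{k-1}$.

\section{A film between two layered orders}\label{sec:film}

Fix a $b$-layered order $L$. The \emph{$k$-class} of a site $(j,y)$ is the class of depth $4k$ of $L$ that contains $j-y$. The $k$-classes are totally ordered by $L$, and each $(k-1)$-class contains sixteen of them. The \emph{label} $\ell_k\in\{1,\ldots,16\}$ of a site is the rank of its $k$-class among these sixteen.

The film has one stage for each $k\geq1$, the stages with large $k$ coming first. Stage $k$ begins by comparing sites by their $k$-classes and then by $w_k$. It ends by comparing them by their $(k-1)$-classes and then by $w_{k-1}$. After stage $1$ the comparison no longer depends on the row.

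\subsection{The acts}

Let $k\geq1$ and $g_k:=Z_{k-1}/40$, so that $g_k\geq32P_k$. For each $(k-1)$-wall $x$ and each $r\in\{1,\ldots,16\}$, take the smallest interval that contains $[x-rg_k,x+rg_k]$ and whose ends are odd multiples of $8P_k$. These ends, viewed as gaps, are the \emph{$k$-fences}. Let $\delta_k(j)\in\{0,\ldots,16\}$ be the number of these intervals that contain $[j,j+1]$. Rounding moves an end by less than $g_k/2$. Therefore:
\begin{enumerate}
\item[(D1)] distinct $k$-fences are more than $g_k/2$ apart;
\item[(D2)] $\delta_k=16$ within distance $g_k/2$ of a $(k-1)$-wall;
\item[(D3)] $\delta_k=0$ within distance $3g_k$ of a multiple of $Z_{k-1}$, and in particular of a $k$-wall.
\end{enumerate}

The chain of instants is
\[
0<\cdots<\sA_2<\sB_2<\sA_1<\sB_1<\sC_1<\sC_2<\cdots<\infty,
\]
where each \emph{act} $\sA_k,\sB_k,\sC_m$ is a copy of a compact real interval with parameter $\tau$. Stage $k$ consists of $\sA_k$ and $\sB_k$. Within an act, sites are compared first by a \emph{key}, which does not depend on $\tau$, and then by a real \emph{value} $u_\tau$, which is continuous and piecewise affine in $\tau$. The refinement $\leq_\tau^+$ compares two sites as $\leq_{\tau+\eta}$ does for all small $\eta>0$. At the last instant of an act, it equals $\leq_\tau$. For a site in column $j$, the data are as follows.

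\smallskip
\emph{Act $\sA_k$}, with $\tau\in[0,1]$. The key is the $(k-1)$-class, and
\[
u_\tau:=2\max\bigl(\ell_k-\tau\delta_k(j),0\bigr)+w_k(j).
\]
Let $u^*\in[0,34)$ be the final value. Near a $(k-1)$-wall it equals $w_k(j)$, whatever the label.

\emph{Act $\sB_k$}, with $\tau\in[0,80]$. The key is the $(k-1)$-class, and
\[
u_\tau:=\begin{cases}
\min\bigl(u^*+\tau,\ 40+r_{k-1}(j)\bigr),&e_{k-1}(j)=1,\\
\max\bigl(u^*-\tau,\ -40+r_{k-1}(j)\bigr),&e_{k-1}(j)=0.
\end{cases}
\]
The final values are ordered like the numbers $w_{k-1}(j)$.

\emph{Act $\sC_m$}, with $\tau\in[0,1]$. Let $i$ be the index of the $0$-zone of $j$. The key is $(d_0(i),\ldots,d_{m-1}(i))$, ordered lexicographically, and
\[
u_\tau:=r_0(j)+\tau d_m(i).
\]

\smallskip
At the instant $0$, sites are compared by the blocks of $L$ containing $j-y$, and $\leq_0^+$ equals $\leq_0$. At the instant $\infty$, they are compared by the van der Corput order of the indices of their $0$-zones. The refinement $\leq_\infty^+$ breaks ties by the value of $j-\lfloor j/(8b)\rfloor$. So two distinct columns remain tied only if they are $n-1$ and $n$, with $n$ a multiple of $8b$.

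\begin{lemma}
These data form a film.
\end{lemma}

\begin{proof}
Each act ends with the preorder with which the next one begins. Fix two sites $p,q$. For large $m$, they compare throughout $\sC_m$ as they do at $\infty$. For large $k$, they compare throughout stage $k$ as they do at $0$. Indeed, if they belong to different blocks of $L$, then their keys eventually differ. Otherwise they have the same keys and labels, and eventually both lie in the zones centred at $0$ and have $\delta_k=0$.

So only finitely many acts matter for this pair. Let $t<t'$, $p\leq_tq$ and $q<_{t'}p$. By continuity there is a greatest instant $s\in[t,t']$ with $p\leq_sq$. It lies in an act and is not the last instant of that act. At $s$ the keys and the values of $p,q$ agree, and $q<_s^+p$. This proves (F1).
\end{proof}

\subsection{The timing}

For an instant $t$ that splits some pair of sites in distinct columns, let $D(t)$ be the least distance of such a pair. For all other instants, put $1/D(t):=0$.

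\begin{lemma}\label{lem:near}
The first instant of $\sA_k$ splits only pairs separated by a $k$-fence. The first instant of $\sB_k$ splits only pairs separated by a $(k-1)$-wall. No other instant of stage $k$ splits a pair at distance less than $g_k/2$.
\end{lemma}

\begin{proof}
At the start of $\sA_k$ the value has slope $-2\delta_k$, which gives the first claim. Consider next two sites at distance less than $g_k/2$. If both have $\delta_k=0$, their values are constant during $\sA_k$. Otherwise, by (D1) and (D3), they lie in the same $k$-zone, and their numbers $\delta,\delta'$ differ by at most one. Let $\ell,\ell'$ be their labels. A tie at $0<\tau<1$ then means either that both maxima vanish, or that $\ell-\ell'=\tau(\delta-\delta')$. The latter forces $\delta=\delta'$ and $\ell=\ell'$. In both cases the tie persists.

During $\sB_k$, the values in one $(k-1)$-zone are obtained from $u^*$ by one monotone map for each $\tau$. A tie between such values persists, which gives the second claim. Two sites at distance less than $g_k/2$ in different $(k-1)$-zones have the same $u^*$, by (D2) and (D3). For $\tau>0$ one value is above $u^*$ and the other is below, so they are not tied.
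\end{proof}

\begin{lemma}\label{lem:cost}
The sum of $1/D(t)$ over the instants of $\sA_k$ other than the first is $O(1/(SP_k))$, and the same holds for $\sB_k$. The sum over all instants of all the acts $\sC_m$ is $O(1/(Sb))$. The implied constants are absolute.
\end{lemma}

\begin{proof}
In stage $k$, each affine piece of the value of a site has the form $c+\sigma\tau$. Here $\sigma$ is an integer, $|\sigma|\leq32$, $|c|\leq41$, and $c\in\Z+\alpha H(x)$, where $x$ is the centre of the $k$-zone or of the $(k-1)$-zone of the site. If $\tau$ splits two sites, then $\tau=(c-c')/(\sigma'-\sigma)$ for pieces with $\sigma\neq\sigma'$.

Let $K\geq k$, and suppose that the two sites are at distance at most $Z_K$. The relevant centres then lie in two adjacent $K$-spans. By (W1), the values of $H$ at these centres differ by a multiple of $16^{k-1}$ of size at most $2\cdot16^K$. So only $O(16^{K-k})$ instants of the act have $D(t)\leq Z_K$. By Lemma~\ref{lem:near} and \eqref{eq:mu}, the first sum is at most a constant times
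\[
\frac1{g_k}+\sum_{K>k}\frac{16^{K-k}}{Z_{K-1}}
=\frac1{g_k}+\frac1{4SP_k}\sum_{K>k}5^{-\mu(K-1)}
=O\Bigl(\frac1{SP_k}\Bigr).
\]

Two sites split during $\sC_m$ lie in distinct $0$-zones whose indices are congruent modulo $2^m$. Their distance exceeds $2^{m-1}Z_0$. Since $Z_K\leq80^KZ_0$, it can be at most $Z_K$ only if $m\leq7K$. The parameter of the split is a difference of two values of $r_0$. As before, each act has $O(16^K)$ instants with $D(t)\leq Z_K$. The last sum is therefore at most a constant times $\sum_{K\geq1}K16^K/Z_{K-1}$, which is $O(1/(Sb))$ by \eqref{eq:mu}.
\end{proof}

The folds of $H$ are what makes these series converge. With a straight walk, every scale $K$ would contribute the same amount.

We now fix $S$ so large that Lemma~\ref{lem:reserve} applies in the three places where it is used below. Define $f$ by the following table, in which $k\geq1$.
\[
\begin{array}{ll}
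\text{gaps}&\text{instants}\\ \hline
0&0\\
\text{odd multiples of }8P_k&\text{the first instant of }\sA_k\\
\text{odd multiples of }4P_k&\text{instants of }\sA_k\text{, by Lemma~\ref{lem:reserve}}\\
\text{odd multiples of }2P_k&\text{the first instant of }\sB_k\\
\text{odd multiples of }P_k&\text{instants of }\sB_k\text{, by Lemma~\ref{lem:reserve}}\\
\text{odd multiples of }8b&\text{instants of }\bigcup_m\sC_m\cup\{\infty\}\text{, by Lemma~\ref{lem:reserve}}\\
\text{non-multiples of }8b&\infty
\end{array}
\]
In each use of Lemma~\ref{lem:reserve}, the set $\Sigma$ consists of the instants that contribute to the corresponding sum of Lemma~\ref{lem:cost}.

The map $f$ is $V_b$-monotone. Condition (F2) holds at the first instants of $\sA_k$ and $\sB_k$ by Lemma~\ref{lem:near}, at $\infty$ by the definition of $\leq_\infty^+$, and elsewhere by Lemma~\ref{lem:reserve}. So $f$ is a timing. Order each row by applying $L$ to $j-y$, and take the coherent family given by Proposition~\ref{prop:realize}.

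\begin{proposition}\label{prop:ends}
This family satisfies (i) and (ii) of Theorem~\ref{thm:interp}, with a $Z_0$-layered order $R$.
\end{proposition}

\begin{proof}
Property (i) is (a). By (c), steep tracks are ordered by $\leq_\infty^+$, which depends only on the columns and leaves only adjacent columns tied. It remains to check that the order which (d) gives to $(n-1,y)$ and $(n,y+1)$ does not depend on $y$.

These two sites have the same value of $j-y$, hence the same classes and labels. The claim is clear unless $f(n)$ belongs to a stage $k$, and in that case $n$ is not a $k$-wall. If $n$ is a $k$-fence, then $f(n)$ is the first instant of $\sA_k$, and the site with the larger $\delta_k$ comes first. If $n$ is a $(k-1)$-wall, then $f(n)$ is the first instant of $\sB_k$, and the site with $e_{k-1}=0$ comes first. Otherwise the two sites have equal values throughout the stage, and the left one comes first.

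Thus all steep tracks are ordered by a single total order $R$ on the columns. It refines the van der Corput order of the $0$-zones, so it is $Z_0$-layered.
\end{proof}

\section{Evenness}\label{sec:even}

In this section the implied constants may depend on $b$. The next proposition completes the proof of Theorem~\ref{thm:interp}.

\begin{proposition}
The order on a track $\gamma$ with $N$ sites is $O(\lg^9N)$-even.
\end{proposition}

\begin{proof}
Let $t$ be given by Proposition~\ref{prop:realize}(b). Let $X$ be a nonempty initial segment of the order on $\gamma$, with greatest element $p$. Then $X$ contains the sites of $\gamma$ that are $<_tp$, and it is contained in the set of those that are $\leq_tp$. It is enough to show that these two sets are $O(\lg^9N)$-even with the same density.

If $t=0$, the only possible rise is the gap $0$, and on each side of it $j-y$ runs through consecutive integers. If $t=\infty$, the preorder is refined by a layered order on the columns. In both cases only $O(1)$ sites of $\gamma$ are tied with $p$, and Lemma~\ref{lem:layered} applies.

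Suppose then that $t$ lies in an act. Each of the two sets is $X_1\cup X_2$. Here $X_1$ consists of the sites whose key is smaller than that of $p$. The set $X_2$ consists of the sites with the same key as $p$ and with value $<u(p)$, respectively $\leq u(p)$. We treat $X_1$ and $X_2$ separately.

\smallskip
\emph{The instant $t$ lies in stage $k$.} All rises of $\gamma$ are multiples of $P_k$. Call the set of columns between two consecutive multiples of $P_k$ a \emph{period}. Within a period the row is constant. So each period covered by $\gamma$ contains exactly $b$ sites of each $k$-class. In particular, $X_1$ has the same number of sites in every full period. A subtrack meets at most two incomplete periods, and Lemma~\ref{lem:layered} applies to them. Hence $X_1$ is $O(\lg N)$-even.

The set $X_2$ has at most $16b$ sites in each period. If $P_k>N$, it is $O(1)$-even with density $0$. So assume that $k\leq\lg N$. Walls and fences are multiples of $P_k$, so the value of a site depends only on its period and its label. The number of sites of $X_2$ in a $k$-span covered by $\gamma$ is thus $b$ times the number of pairs (period, label) whose value satisfies the inequality. There are $O(5^{\mu(k)})$ such pairs in all.

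Consider an upward $k$-span of height $h$, and put $x:=16^kh\alpha\in\R/\Z$. Fix the parity of $h$, the position of the period in the span, and the label. Then $\delta_k$, $e_k$ and $e_{k-1}$ are fixed. By (W1), each of $r_k$ and $r_{k-1}$ has the form $\{x+c\}$ with $c$ constant. So the value is a piecewise affine function of $x$, of slope $1$ and with at most two jumps. The inequality therefore restricts $x$ to a union of $O(1)$ arcs, and the strict and weak inequalities give sets of the same measure.

A downward span of height $h$ gives the same count as an upward one. Indeed, reflection about the midpoint of a $k$-span preserves the periods, walls and fences, and it exchanges the two versions of $H$ in (W1). The functions $e_k,e_{k-1},r_k,r_{k-1}$ are determined by the values of $H$ at the centres of the zones.

We can now apply Lemma~\ref{lem:equi} with $M=O(5^{\mu(k)})$ to the full $k$-spans of any subtrack. The at most two incomplete spans contribute $O(5^{\mu(k)})$. It follows that $X_2$ is $O(\lg^{25/3}N)$-even, with the same density for both inequalities.

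\smallskip
\emph{The instant $t$ lies in $\sC_m$.} The set $X_1$ comes from an initial segment of a $Z_0$-layered order on the columns, so Lemma~\ref{lem:layered} applies. The set $X_2$ comes from those $0$-zones whose index $i$ is in a given residue class modulo $2^m$ and for which $r_0+\tau d_m(i)$ satisfies the inequality. If $2^m>N$, it has $O(1)$ sites.

Otherwise, let $K$ be least with $16^K\geq2^{m+1}$, so that $K=O(\lg N)$. Assign each $0$-zone to the half-open $K$-span containing its centre. Since $2^{m+1}$ divides $Z_K/Z_0$, every $K$-span has its zones of the given residue class in the same positions and with the same digits $d_m$. There are $O(5^{\mu(K)})$ of them.

Fix one such position and the direction of the span. By (W1) we have $r_0=\{16^Kh\alpha+c\}$, where $h$ is the height and $c$ is a constant. The inequality restricts $16^Kh\alpha$ to an arc. Its length depends neither on the direction nor on whether the inequality is strict. Lemma~\ref{lem:equi} at level $K$, with $M=O(5^{\mu(K)})$, shows as before that $X_2$ is $O(\lg^{25/3}N)$-even, with the same density for both inequalities.
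\end{proof}

\section{Paths in dimension three}\label{sec:paths}

The \emph{letters} are the six unit vectors of $\Z^3$. We denote them by $1,2,3$ and their opposites by $\bar1,\bar2,\bar3$, and we order them by
\[
\bar3<\bar2<\bar1<1<2<3.
\]
An \emph{octant} is a set of three pairwise orthogonal letters $\sa<\sm<\sz$. A \emph{path} in the octant is a grid path whose steps are these letters. A step starting at $x$ has \emph{level} $t:=\langle x,\sa+\sm+\sz\rangle$ and \emph{index} $\lfloor t/2\rfloor$. It is \emph{even} or \emph{odd} according to the parity of $t$, which does not depend on the octant. Along a path, the steps of each parity have consecutive indices.

\subsection{Cells}

A path is \emph{sorted} if every letter used at an even step is at most every letter used at an odd step. Any two endpoints whose difference lies in the cone of the octant are joined by a sorted path. They determine how many times each letter is used at steps of each parity.

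The \emph{cell} of a letter $\sv$ of the octant is the set of paths in which the letters smaller than $\sv$ occur only at even steps, and the letters larger than $\sv$ occur only at odd steps. The sorted paths are exactly the paths of the three cells. In the \emph{middle cell}, that of $\sm$, the letter $\sa$ may occur at even steps and $\sz$ at odd steps. In the two \emph{end cells}, all steps of one parity are $\sv$, and the other steps, which we call \emph{free}, are unrestricted.

Choose the following quarter turns about the three axes:
\[
J_1:2\mapsto3\mapsto\bar2\mapsto\bar3,\qquad
J_2:3\mapsto1\mapsto\bar3\mapsto\bar1,\qquad
J_3:1\mapsto2\mapsto\bar1\mapsto\bar2,
\]
and put $J_{-\sv}:=J_\sv$. In the cell of $\sv$, there is exactly one way to name the other two letters $\sw,\sw'$ so that $\sw'=J_\sv\sw$. We call $\sw$ the \emph{leading} letter and $\sw'$ the \emph{trailing} letter. The \emph{neighbour} of this cell is the cell of $\sv$ in the octant $\{\sv,\sw',-\sw\}$. In the neighbour, $\sw'$ is the leading letter.

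For a step starting at $x$, let $j$ be its index and let $y:=\langle x,\sw\rangle$. A step from $x$ has index $j-y$ in the octant of the neighbour. This is the disagreement mentioned in the introduction.

\subsection{Admissible paths}

An order \emph{selects} a letter among some steps of a path if the steps using that letter form an initial segment of those steps. Each cell will receive a \emph{leading order} $U$ on $\Z$. We write $L$ for the leading order of its neighbour. A path of the cell is \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(A1)] The order $U$, applied to indices, selects $\sw$ among the steps of the parity at which $\sw$ may occur.
\item[(A2)] In an end cell, the order $L$, applied to $j-y$, selects $\sw'$ among the free steps that are not $\sw$. In the middle cell, the order given by Theorem~\ref{thm:interp} for $L$ selects $\sw'$ among the steps of the parity at which $\sw'$ may occur, viewed as sites $(j,y)$.
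\end{enumerate}
In an end cell, $j-y$ does not increase across a step $\sw$. So it runs through consecutive integers on the free steps that are not $\sw$. In the middle cell, $L$ will be $b$-layered for some $b$. The steps at which $\sw$ may occur play the role of the gaps, and we take for $U$ the order $V_b$ on these gaps. By (A1), the sites in (A2) then form a track.

The middle cell determines the leading orders of the two end cells of its octant. Let $\sw,\sw'$ be its leading and trailing letters, and let $R$ be given by Theorem~\ref{thm:interp}.
\begin{itemize}
\item A path lying also in the cell of $\sw$ has a steep track, and its remaining steps are $\sm$ or $\sw'$. It is admissible in the middle cell when $R$ selects $\sw'$. We give the cell of $\sw$ the order $R$ if its leading letter is $\sw'$, and the reverse of $R$ otherwise.
\item A path lying also in the cell of $\sw'$ uses $\sw'$ at all steps of one parity, and its remaining steps are $\sm$ or $\sw$. It is admissible in the middle cell when $U$ selects $\sw$. We give the cell of $\sw'$ the order $U$ if its leading letter is $\sw$, and the reverse of $U$ otherwise.
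\end{itemize}
In this way admissibility agrees on the intersections of the middle cell with the end cells. A path in both end cells is determined by its endpoints and is admissible in both.

We apply these rules to the four octants containing the letter $3$. In the opposite octants, the admissible paths are by definition the reversals of admissible paths. Reversal exchanges the two parities and negates the letters. So it sends the cell of $\sv$ to the cell of $-\sv$, and leading letters to leading letters. It sends the index $j$ to $-j-1$, and we reflect the leading orders accordingly.

\begin{lemma}\label{lem:choice}
The leading orders can be chosen according to these rules.
\end{lemma}

\begin{proof}
The only requirement is that the order $L$ of each middle cell be layered and be defined before it is used. Let $U_i,R_i$ be the orders of the middle cell of the octant $O_i$. The definitions give the following table, whose last column is understood up to reflection and reversal.
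\[
\begin{array}{lcclc}
\text{octant}&\sw&\sw'&\text{neighbour of the middle cell}&L\\ \hline
O_1=\{1,2,3\}&3&1&\text{cell of }2\text{ in }-O_4&U_4\\
O_2=\{\bar1,2,3\}&\bar1&3&\text{cell of }2\text{ in }O_1&U_1\\
O_3=\{\bar2,1,3\}&3&\bar2&\text{cell of }1\text{ in }-O_2&R_2\\
O_4=\{\bar2,\bar1,3\}&3&\bar2&\text{cell of }\bar1\text{ in }-O_1&U_1
\end{array}
\]
Take $U_1,U_2,U_4$ to be $V_1$ on the gaps. These orders are $1$-layered, so Theorem~\ref{thm:interp} with $b=1$ applies to $O_1,O_2,O_4$. It yields in particular an order $R_2$ that is $b'$-layered for some $b'$. Take $U_3$ to be $V_{b'}$ on the gaps, and apply the theorem with $b=b'$ to $O_3$.
\end{proof}

\begin{proposition}\label{prop:unique}
Any two points $p,q\in\Z^3$ are joined by exactly one path that is admissible in some cell of some octant.
\end{proposition}

\begin{proof}
Fix an octant whose cone contains $q-p$. The endpoints determine how often each letter occurs at each parity, hence which cells contain the sorted paths from $p$ to $q$. In such a cell, (A1) determines the steps $\sw$, and then (A2) determines the steps $\sw'$. Different cells give the same path, since admissibility agrees on their intersections.

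It remains to compare different octants. There is nothing to prove if $q-p$ lies on an axis. Otherwise $q-p$ lies in a coordinate quadrant shared by two octants. We can name its two letters $\sv,\sw'$ so that the sorted paths from $p$ to $q$ lie in the cell of $\sv$, in both octants. The letter $\sw'$ is trailing in one of these two cells and leading in the other, which is the neighbour of the first. After reversing the paths if necessary, we may assume that the first octant contains the letter $3$.

In the first cell, the path has no leading letter. It is admissible exactly when $L$, applied to $j-y$, selects $\sw'$. For the middle cell this is Theorem~\ref{thm:interp}(i). In the neighbour, the path has no trailing letter, and it is admissible exactly when (A1) holds. The neighbour has leading order $L$ and indices $j-y$, so the two conditions coincide.
\end{proof}

Let $\dig(p,q)$ be the set of points of this path.

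\begin{theorem}
The sets $\dig(p,q)$ form a consistent system of digital segments in $\Z^3$, with error $O(\log^9N)$.
\end{theorem}

\begin{proof}
Axioms (S1) and (S5) hold because the paths are monotone in every coordinate, and (S2) holds by construction. Selection by an order is inherited by subsets of steps, and the orders on tracks are coherent. So a subpath of an admissible path is admissible in the same cell. With Proposition~\ref{prop:unique}, this gives (S3).

For (S4), observe that an initial segment of a finite chain extends to an initial segment when one element is added to the chain: include the new element exactly when it precedes an element already included. Apply this to a new step at the end of the path, first for (A1) and then for (A2). In the middle cell, coherence ensures that the order on the longer track extends the previous one. We obtain a longer admissible path. The same argument adds a step at the beginning, which covers the octants defined by reversal.

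Finally, consider an admissible path with $N$ steps from $p$ to $q$. By reversal we may assume that its octant contains the letter $3$. Only finitely many orders $U,L$ occur, and they all satisfy the conclusion of Lemma~\ref{lem:layered}. So the steps $\sw$ are $O(\lg N)$-even among the steps of their parity. In an end cell, the steps $\sw'$ are $O(\lg N)$-even among the remaining free steps, because these carry consecutive values of $j-y$. In the middle cell, they are $O(\lg^9N)$-even among the steps of their parity, by Theorem~\ref{thm:interp}(iii).

It follows that for each of the three letters there is $\rho$ such that, for all $i\leq N$, the letter occurs $\rho i+O(\lg^9N)$ times among the first $i$ steps. Comparing with the case $i=N$, we find that the $i$-th point of the path is within $O(\lg^9N)$ of $p+\frac iN(q-p)$. This bounds the Hausdorff distance.
\end{proof}

\begin{remark}
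The construction does not extend directly to $\Z^4$. Around a given axis there are then three coordinate planes in which to choose a quarter turn. Whatever the choices, some orthant has three letters that lead one another cyclically, so that none of them can be selected first. We do not know whether sublinear error is possible for $d\geq4$.
\end{remark}

\end{document}
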